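\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\lk}{lk}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strong accessibility by contracting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louder and Touikan proved that a hierarchy of slender splittings of an almost finitely presented group can be replaced by a finite one, provided that no edge group acts dihedrally and an ascending chain condition holds. We give a short proof. Tracks are replaced by contraction of edges, auxiliary hierarchies are replaced by a minimal counterexample, and the chain condition is applied directly to stabilizers of vertices.
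\end{abstract}

\section{Introduction}

An accessibility theorem bounds the number of pieces into which a group can be cut along subgroups of a given kind. For free products the bound is the rank, by Grushko's theorem. For finitely presented groups, Dunwoody bounded reduced splittings over finite subgroups \cite{Du85}, and Bestvina and Feighn bounded those over small subgroups \cite{BF}. Finite generation alone is not enough \cite{Du93}.

Once edge groups are infinite, a vertex group may split in ways that do not extend to the ambient group. Splitting the vertex groups again and again produces a \emph{hierarchy}, and \emph{strong accessibility} asserts that a suitable hierarchy ends. An arbitrary one need not: the free group $\langle a,t\rangle$ is an HNN extension of the free group $\langle a,tat^{-1}\rangle$, and this can be repeated forever.

Delzant and Potyagailo \cite{DP} approached the problem by passing a two-complex down the hierarchy and counting its triangles. Louder and Touikan \cite{LT} found a gap in that argument and, by a finer study of the complexes, proved Theorem~\ref{main} below. They deduced that slender JSJ hierarchies are finite for hyperbolic groups that are virtually without $2$--torsion, and for finitely presented subgroups of $\mathrm{SL}_n(\ZZ)$. Hill \cite{Hi} has given a detailed account of their proof, with some simplifications. We know of no other proof.

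Ours differs from theirs in three ways.
\begin{itemize}
\item The complex for a vertex group is obtained by contracting edges of the previous complex. One construction covers all cases, and its homology vanishes for a trivial reason. There are no tracks, no second type of resolution, and no parabolic stabilizers.
\item It is enough to find a finite hierarchy for the top group, so we can study a minimal counterexample. The $\HH$--structures of \cite{LT,Hi}, and the work of passing them from level to level, disappear.
\item The triangles which travel together forever form a complex, and the chain condition shows at once that this complex stops changing. This replaces the analysis of stable pairs of triangles. The final splitting then comes from linear algebra over $\ZZ_2$, with no surgery on disks.
\end{itemize}

Several ideas are inherited. Mapping vertices to a tree and its ends, and counting triangles, come from \cite{Du85,DP}. Pushing cones forward, counting the vertices that persist, and finally cutting along edges between triangles that part company all come from \cite[\S8]{LT}. From \cite{Hi} we take the unfolded form of a hierarchy and the use of minimal subtrees to restrict a hierarchy to a subgroup. Apart from these ideas, we use only basic Bass--Serre theory.

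\section{Definitions and results}

Groups act on trees without inversions, and homology has coefficients in $\ZZ_2$. A group is \emph{slender} if it has no infinitely generated subgroup. Slenderness passes to subgroups and to overgroups of finite index. A slender group acting on a tree without a fixed vertex preserves a line \cite{DS}. The action is called \emph{dihedral} if it exchanges the two ends of that line.

\begin{definition}[Hierarchy]
A \emph{hierarchy} $\HH$ of $H$ starts with $H$ at level $0$. Each group $L$ at level $n$ is either \emph{terminal} or carries a nontrivial graph of groups decomposition $\Delta_L$, whose vertex groups are placed at level $n+1$. The hierarchy is \emph{slender} if all edge groups are slender. Its \emph{height} is the supremum of its levels.
\end{definition}

We unfold $\HH$ into a rooted tree on which $H$ acts. Its vertices, called \emph{nodes}, are the cosets $x=hL$ with $L\in\HH$, and $H_x$ denotes the stabilizer of $x$. If $L$ is not terminal, the children of $x$ are the vertices of a tree $T_x$, the translate by $h$ of the Bass--Serre tree of $\Delta_L$. An edge of $T_x$ has the same level as $x$, and its stabilizer is an \emph{edge group}. A slender hierarchy is \emph{hyperbolic} if $E\cap H_x$ never acts dihedrally on $T_x$, for any edge group $E$ and node $x$.

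\begin{definition}[$\HH$--elliptic]
A \emph{branch} is a maximal descending path of nodes starting at the root. A subgroup is \emph{$\HH$--elliptic} if it fixes a branch, and \emph{$\HH$--elliptic at $x$} if it fixes a branch through $x$. An edge of $T_x$ is \emph{$\HH$--elliptic} if its stabilizer is $\HH$--elliptic at both endpoints.
\end{definition}

Two distinct branches pass through distinct vertices of some $T_x$. So in a slender hierarchy
\begin{equation}\label{two}
\text{a subgroup which fixes two distinct branches is slender.}
\end{equation}

\begin{definition}[Ascending chain condition]\label{acc}
Consider chains $S_1\le S_2\le\dotsb$ in which each $S_k$ fixes an infinite branch and also fixes a non-$\HH$--elliptic edge of level $n_k$, where $n_1<n_2<\dotsb$. We say that $\HH$ satisfies the \emph{acc} if every such chain is eventually constant.
\end{definition}

\begin{definition}[$\HH$--almost finitely presented]
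The group $H$ is \emph{$\HH$--almost finitely presented} if it acts cocompactly on a connected triangular two-complex $X$ with $H^1(X;\ZZ_2)=0$, in such a way that every cell stabilizer is slender or $\HH$--elliptic.
\end{definition}

\subsection*{Results}

\begin{theorem}[Main theorem, {\cite[Theorem~2.5]{LT}}]\label{main}
Let $\HH$ be a slender hyperbolic hierarchy of a finitely generated group $H$. Suppose that $\HH$ satisfies the acc and that $H$ is $\HH$--almost finitely presented. Then there is a constant $C$ such that every $L\in\HH$ has a finite slender hierarchy $\XX_L$, of height at most $C$, in which each terminal group is $\HH$--elliptic or slender.
\end{theorem}

In \cite{LT} the conclusion is stated for groups below some level $N$. Here we can take $N=0$.

\begin{remark}[Conventions]
Three points in the printed definitions of \cite{LT} need comment.

(a) The levels in Definition~\ref{acc} need not be consecutive. This is how the condition is applied in \cite[\S8]{LT} and how it is stated in \cite{Hi}.

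(b) An edge group lies in two vertex groups and may be $\HH$--elliptic in only one of them, as happens in the free group above. We count such an edge as non-$\HH$--elliptic. The proof of \cite[Lemma~8.2]{LT} needs this too, since it takes a link with $\HH$--elliptic stabilizer to survive at all lower levels. We do not prove the theorem with these edges exempted. That would amount to deleting the acc, because one could subdivide every edge and declare the new vertex groups terminal.

(c) Like \cite{Hi}, we allow finite branches, whereas the definition of $\HH$--elliptic in \cite{LT} mentions only infinite ones. The narrower convention only strengthens the hypotheses, and we recover its conclusion as follows. Take $N$ larger than the length of each of the finitely many finite branches fixed by non-slender terminal groups of $\XX_H$. If $L$ has level at least $N$, then a non-slender terminal group of $\XX_L$ fixes an infinite branch through $L$, by \eqref{two} and Lemma~\ref{bad}(2).
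\end{remark}

\subsection*{Bad subgroups}

From now on $H$ and $\HH$ are as in Theorem~\ref{main}. A finitely generated subgroup of $H$ is \emph{good} if it has a finite slender hierarchy whose terminal groups are $\HH$--elliptic or slender. A finitely generated subgroup which is not good is \emph{bad}.

We use the following standard facts \cite{Se,GL}. Let a finitely generated group act on a tree with finitely generated edge stabilizers. Then the vertex stabilizers are finitely generated, and either some vertex is fixed or there is a minimal invariant subtree with finite quotient. In particular every $L\in\HH$ is finitely generated.

\begin{lemma}\label{bad}
\leavevmode
\begin{enumerate}
\item If a bad group acts on a tree with slender edge stabilizers, then some vertex stabilizer is bad.
\item If $G$ has a finite slender hierarchy of height at most $C$, then so does every finitely generated subgroup of $G$, with terminal groups conjugate into those of $G$.
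\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if a vertex is fixed. Otherwise the minimal subtree gives a finite splitting, and good vertex groups would make the whole group good.

(2) Induct on $C$, letting the subgroup act on the top tree of the hierarchy. If it fixes a vertex, apply the inductive hypothesis to it. If not, apply the inductive hypothesis to the vertex groups of its minimal subtree.
\end{proof}

By (2), Theorem~\ref{main} follows once we know that $H$ is good.

\section{Resolution by contraction}

\subsection*{$\HH$--complexes}

A subgroup $K\le H_x$ is \emph{anchored at $x$} if it is $\HH$--elliptic at $x$, or if it is slender and fixes an end of $T_y$ for some node $y$ at or below $x$. This property passes to subgroups.

Given a slender $K\le H_x$, descend from $x$ through nodes fixed by $K$ for as long as possible. Either this traces out a branch, or it stops at a node $y$ such that $K$ preserves a line in $T_y$. So $K$ has a subgroup of index at most two which is anchored at $x$. Since $\HH$ is hyperbolic, the same descent shows that
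\begin{equation}\label{anchor}
\text{a subgroup of an edge group is anchored at every node it fixes.}
\end{equation}

\begin{definition}[$\HH$--complex]
An \emph{$\HH$--complex} $(G,x,X)$ consists of a node $x$, a subgroup $G\le H_x$, and a connected simplicial $G$--complex $X$ of dimension at most two, such that
\begin{itemize}
\item $H_1(X)=0$,
\item the number $\covol(X)$ of orbits of triangles is finite, and
\item every vertex stabilizer $G_v$ is anchored at $x$.
\end{itemize}
A vertex $v$ is \emph{thin} if $G_v$ is slender, and \emph{thick} otherwise. The complex is \emph{solid} if the link of every thin vertex is nonempty and connected.
\end{definition}

By \eqref{two}, the stabilizer of a thick vertex $v$ fixes exactly one branch. We denote it by $\beta(v)$. It passes through $x$.

\begin{lemma}\label{start}
There is an $\HH$--complex for $H$ at the root.
\end{lemma}

\begin{proof}
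Take $X$ from the definition of $\HH$--almost finitely presented, and subdivide to make it simplicial. Each vertex stabilizer $H_v$ has an anchored subgroup $K_v$ of index at most two. Replace each orbit of vertices $H/H_v$ by $H/K_v$, and let at most three new vertices span a simplex whenever their images in $X$ do. The new complex has finitely many orbits of triangles. Choosing one new vertex over each old one gives a copy of $X$ inside it. Every vertex lies in or is adjacent to this copy, and every edge loop can be pushed into the copy across triangles, one vertex at a time. So the new complex is connected and has $H_1=0$.
\end{proof}

\subsection*{Cutting at thin vertices}

A \emph{piece} of an $\HH$--complex $X$ is the closure of a component of $X\setminus\{\text{thin vertices}\}$. Each triangle lies in exactly one piece.

\begin{lemma}\label{pieces}
If $Y$ is a piece of $(G,x,X)$, with stabilizer $G_Y$, then $(G_Y,x,Y)$ is a solid $\HH$--complex. If $G$ is bad then some $G_Y$ is bad.
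\end{lemma}

\begin{proof}
Form the bipartite graph of thin vertices and pieces, with one edge for each component of the link of a thin vertex. Its first homology is a quotient of $H_1(X)$, so it is a tree. Thus $X$ is a tree of pieces glued at points. It follows that $H_1(Y)=0$ and that each thin vertex of $X$ in $Y$ has connected link in $Y$. A thick vertex lies in only one piece, so it keeps its stabilizer. Triangles of $Y$ in one $G$--orbit are in one $G_Y$--orbit. This proves the first claim. Edges of the tree, like thin vertices, have slender stabilizers, so Lemma~\ref{bad}(1) gives the second.
\end{proof}

\subsection*{Contracting edges}

Let $(G,x,X)$ be an $\HH$--complex with $x$ not terminal, and write $T=T_x$. Choose an equivariant map $\rho$ from the vertices of $X$ to the vertices and ends of $T$ such that
\begin{itemize}
\item[(a)] if $\rho(v)$ is a vertex, then $G_v$ is anchored at $\rho(v)$;
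\item[(b)] if $G_v$ is $\HH$--elliptic at $x$, then $\rho(v)$ is a vertex and $G_v$ is $\HH$--elliptic at $\rho(v)$.
\end{itemize}
To do so, take one $v$ from each orbit. If $G_v$ fixes a branch through $x$, let $\rho(v)$ be the next node on that branch. Otherwise $G_v$ fixes an end of some $T_y$. Let $\rho(v)$ be that end if $y=x$, and the first node on the way from $x$ to $y$ if not.

Let $p$ be a vertex of $T$. A \emph{direction} at $p$ is a component of $T\setminus\{p\}$ together with its ends. Consider the equivalence relation on vertices of $X$ generated by
\[
u\sim v\quad\text{if $u,v$ are adjacent and $\rho(u),\rho(v)$ lie in the same direction at $p$.}
\]
Let $X_p$ be the simplicial complex whose vertices are the equivalence classes and whose simplices are the images of simplices of $X$. The group $G_p=G\cap H_p$ acts on it.

Call $p$ the \emph{median} of a triangle $uvw$ if no direction at $p$ contains the images under $\rho$ of two of $u,v,w$. A triangle has at most one median. Its image in $X_p$ is a triangle exactly when $p$ is its median.

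\begin{lemma}\label{contract}
$(G_p,p,X_p)$ is an $\HH$--complex. Each vertex of $X_p$ is either a singleton $\{v\}$ with $\rho(v)=p$, or has stabilizer fixing an edge of $T$ at $p$.
\end{lemma}

\begin{proof}
Classes span connected subgraphs, so every edge loop of $X_p$ is the image of an edge loop of $X$. Hence $H_1(X_p)=0$. Triangles with median $p$ which lie in one $G$--orbit lie in one $G_p$--orbit, so $\covol(X_p)$ is finite. If $\rho(v)=p$ then $\{v\}$ is a class, and its stabilizer is anchored at $p$ by (a). Any other class is sent into a single direction. Its stabilizer fixes the first edge of that direction and is anchored at $p$ by \eqref{anchor}.
\end{proof}

The \emph{offspring} of $X$ are the pieces of all the complexes $X_p$. They are solid $\HH$--complexes, and $G$ permutes them. A triangle of $X$ \emph{survives to} an offspring if its image is a triangle there. This happens for at most one offspring.

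\subsection*{Cones}

For a subgraph $c$ of the link $\lk(v)$, write $v*c$ for the cone on $c$ with apex $v$.

\begin{lemma}\label{cone}
Suppose that every triangle of $X$ has a median. Let $c\subset\lk(v)$ be connected and contain an edge. Assume that $c$ is finite or that $\rho(v)$ is a vertex. Then there is a vertex $p$ of $T$, fixed by the stabilizer of $(v,c)$, with the following properties. No vertex of $c$ is identified with $v$ in $X_p$. The image of $v*c$ in $X_p$ is the cone on a connected graph containing an edge, and it lies in a unique offspring.
\end{lemma}

\begin{proof}
Let $M$ be the set of medians of triangles of $v*c$. By our assumption, the geodesic from $\rho(v)$ to a point of $M$ meets $M$ in a finite set. So we can choose $p\in M$ such that the geodesic from $\rho(v)$ to $p$ meets $M$ only in $p$. If $p=\rho(v)$, then $p$ is fixed by $G_v$ and $\{v\}$ is a class.

Otherwise let $D$ be the direction at $p$ containing $\rho(v)$. A triangle of $v*c$ with median $p$ has its other two vertices sent outside $D$. Suppose some vertex of $c$ is sent into $D$. As $c$ is connected, it has an edge $uw$ with $\rho(u)\in D$ and $\rho(w)\notin D$. The median of $uvw$ then lies in $D$ and on the geodesic from $\rho(v)$ to $\rho(w)$, so it comes before $p$. This contradicts the choice of $p$. Thus all vertices of $c$ are sent outside $D$, and none is equivalent to $v$. It also follows that $M$ misses $D$. So $p$ lies on the geodesic from $\rho(v)$ to every point of $M$, which determines $p$ uniquely in $M$. Hence the stabilizer of $(v,c)$ fixes $p$.

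In either case the image of $v*c$ is a cone on a connected graph, and it contains a triangle because $p\in M$. Such a cone stays connected when its vertices are removed, so it lies in a unique piece of $X_p$.
\end{proof}

\section{Extremal complexes}

\emph{Assume for the rest of the paper that $H$ is bad.} By Lemmas~\ref{start} and~\ref{pieces} there is a solid $\HH$--complex whose group is bad.

The acc says nothing about $\HH$--elliptic edges, and we deal with those by a count. Call a vertex $v$ of $(G,x,X)$ \emph{safe} if
\begin{itemize}
\item $v$ is thin and lies in a triangle,
\item $G_v$ is $\HH$--elliptic at $x$, and
\item $G_v$ fixes no non-$\HH$--elliptic edge of any $T_y$ with $y$ at or below $x$.
\end{itemize}
Let $s(X)$ be the number of orbits of safe vertices, so that $s(X)\le3\covol(X)$. Among solid $\HH$--complexes with bad group, call those \emph{extremal} which minimize $\covol$ and, subject to that, maximize $s$. The node of an extremal complex is not terminal, since its group is not $\HH$--elliptic.

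\begin{lemma}\label{extremal}
An extremal complex $(G,x,X)$ has an extremal offspring $Y$ such that:
\begin{enumerate}
\item Every triangle of $X$ survives to a translate of $Y$.
\item If a vertex of a triangle of $Y$ is a class with more than one element, then its stabilizer in $G_Y$ fixes a non-$\HH$--elliptic edge whose level is at least that of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{bad}(1) some $G_p$ is bad, so by Lemma~\ref{pieces} some offspring $Y$ has bad stabilizer $G_Y$. If $t$ and $gt$ both survive to $Y$ then $g\in G_Y$. So $\covol(Y)$ is at most the number of $G$--orbits containing a triangle which survives to $Y$. By minimality, $\covol(Y)=\covol(X)$ and every orbit contains such a triangle. This is (1). In particular all triangles have medians, and every offspring containing a triangle is a translate of $Y$.

Let $v$ be a safe vertex of $X$. Its link is connected, and $\rho(v)$ is a vertex by (b). Apply Lemma~\ref{cone} with $c=\lk(v)$, obtaining a vertex $q$ of $T$ and an offspring $Y'\subset X_q$, both preserved by $G_v$. No neighbor of $v$ is identified with $v$, so $\{v\}$ is a vertex of $Y'$. It lies in a triangle and has stabilizer $G_v$. Moreover $G_v$ is $\HH$--elliptic at $q$. If $q=\rho(v)$, this is (b). If not, $G_v$ fixes the last edge of the path from $\rho(v)$ to $q$, and that edge is $\HH$--elliptic because $v$ is safe. So $\{v\}$ is safe in $Y'$, which is a translate of $Y$.

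Thus $Y$ has at least $s(X)$ orbits of safe singletons. By maximality $s(Y)=s(X)$, so $Y$ is extremal and all its safe vertices are singletons.

A vertex as in (2) is therefore not safe. Write $Y\subset X_p$, and let $K$ be the stabilizer of this vertex. By Lemma~\ref{contract}, $K$ fixes an edge $e$ of $T$ at $p$, so the vertex is thin. Hence one of the last two conditions for safety fails. Either $K$ is not $\HH$--elliptic at $p$, in which case $e$ is not $\HH$--elliptic, or $K$ fixes a non-$\HH$--elliptic edge further down.
\end{proof}

\section{Extremal complexes become tree-like}

Iterate Lemma~\ref{extremal} to obtain extremal complexes $(G_n,x_n,X_n)$, $n\ge0$, each an offspring of the one before. \emph{Generation $n$} consists of the translates $gX_n$, for $gG_n\in G_0/G_n$. We regard them as disjoint complexes, each with the translated map $\rho$. Every triangle in generation $n$ survives to exactly one complex in generation $n+1$.

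The \emph{itinerary} of a triangle $t$ of $X_0$ is the sequence of complexes to which it successively survives. Their nodes lie on an infinite branch $\beta(t)$. Triangles with the same image in some generation have the same itinerary. So itineraries and $\beta$ are defined, equivariantly, for triangles of every generation.

Fix an itinerary, and let $P$ be its stabilizer in $G_0$. Let $U_n$ be the union of the triangles in generation $n$ with this itinerary. Contraction gives $P$--equivariant simplicial surjections
\[
U_0\to U_1\to U_2\to\dotsb.
\]
If $t$ and $gt$ are both triangles of $U_0$ then $g\in P$. So $P$ has finitely many orbits of triangles, and hence of vertices, in $U_0$. Also $G_0$ has finitely many orbits of itineraries.

\subsection*{Itineraries stabilize}

\begin{lemma}\label{stable}
There is $N$ such that for all $n\ge N$:
\begin{enumerate}
\item For every itinerary, $U_n\to U_{n+1}$ is an isomorphism.
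\item If $v$ is a thick vertex of a triangle $t$ in generation $n$, then $\beta(v)=\beta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat one itinerary. Let $v_0$ be a vertex of $U_0$, and let $v_n$ be its image in $U_n$. Up to $P$ there are finitely many choices of $v_0$.

(1) The stabilizers $S_n$ of $v_n$ in $P$ form an ascending chain, and they fix the infinite branch of the itinerary. If $S_{n+1}\ne S_n$, then the class $v_{n+1}$ has more than one element. By Lemma~\ref{extremal}(2), $S_{n+1}$ then fixes a non-$\HH$--elliptic edge of level at least $n$. If this happened infinitely often, a subsequence would violate the acc. So $S_n$ is eventually constant. The number of $P$--orbits of vertices of $U_n$ does not increase, so it is eventually constant too. From then on $U_n\to U_{n+1}$ is bijective on vertices, hence an isomorphism.

(2) Suppose $v_{n+1}$ is thick. By Lemma~\ref{contract} it is the singleton $\{v_n\}$, so its stabilizer fixes $v_n$. Thus $v_n$ is thick and $\beta(v_n)=\beta(v_{n+1})$. Therefore either $v_n$ is thin for all large $n$, or $v_n$ is always thick and $\beta(v_n)$ does not depend on $n$. In the second case this branch passes through every node of the itinerary, so it is the branch of the itinerary.
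\end{proof}

\begin{lemma}\label{cycle}
If $c$ is a simple cycle in the link of a vertex $v$ of $X_N$, then all triangles of $v*c$ have the same itinerary.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cone} repeatedly. For each $n\ge N$ we get a complex $Y_n$ in generation $n$, and contraction maps $v*c$ onto a cone $v_n*c_n\subset Y_n$. Here $c_n$ is the image of $c$ and contains an edge. Let $F_n$ be the set of edges of $c$ which map to edges of $c_n$. These sets are finite, nonempty and decreasing, so they equal a fixed set $F$ for large $n$. The triangles $v*e$ with $e\in F$ survive to every $Y_n$, so they share an itinerary and lie in the corresponding $U_N$.

Regard $c$ and $F$ as chains over $\ZZ_2$. For large $n$ they have the same image in $c_n$, so the image of $F$ is a cycle. Since $U_N\to U_n$ is an isomorphism, $F$ is itself a cycle. The only nonzero cycle contained in the simple cycle $c$ is $c$, so $F=c$.
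\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Write $G=G_N$ and $X=X_N$. We construct a $G$--tree with slender edge stabilizers and no bad vertex stabilizer. This contradicts Lemma~\ref{bad}(1), so $H$ is good and the theorem follows.

Let $\Gamma$ be the graph obtained from the one-skeleton of the barycentric subdivision $X'$ by deleting the thin vertices of $X$. It is connected, because thin vertices are pairwise nonadjacent in $X'$ and have connected links. It contains an edge. Otherwise it would be a single point, and $G$ would stabilize either a thick vertex or an edge with thin endpoints, making $G$ good.

Each edge of $\Gamma$ has an endpoint $\sigma$ which is a triangle or a thick vertex of $X$. Color the edge by $\beta(\sigma)$. By Lemma~\ref{stable}(2) this is unambiguous. A \emph{patch} is a component of the subgraph formed by the edges of one color. The patches partition the edges of $\Gamma$.

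We claim that every cycle $z$ in $\Gamma$ is a sum of cycles, each contained in a patch. Since $H_1(X)=0$, the cycle $z$ bounds a sum of triangles of $X'$, that is, of flags $v\subset e\subset t$. Grouping the flags by $v$ gives $z=\sum_v z_v$, where $z_v$ is the boundary of the flags beginning with $v$. If $v$ is thick, the boundary of each such flag has the single color $\beta(v)$. If $v$ is thin, the edges of $X'$ at $v$ occur neither in $z$ nor in any other summand, so they do not occur in $z_v$. Then $z_v$ is a cycle in the subdivided link of $v$. It is a sum of simple cycles, each of one color by Lemma~\ref{cycle}. This proves the claim. Consequently, \emph{the part of a cycle lying in a given patch is again a cycle}.

Call a vertex of $\Gamma$ a \emph{junction} if it lies in more than one patch. Let $R$ be the bipartite incidence graph of patches and junctions. It is connected because $\Gamma$ is. Suppose it has an embedded circuit $Q_1,\sigma_1,\dotsc,Q_k,\sigma_k=\sigma_0$. Join $\sigma_{i-1}$ to $\sigma_i$ by a path in the patch $Q_i$. The sum of these paths is a cycle whose part in $Q_1$ has boundary $\sigma_0+\sigma_1\neq0$, which is impossible. So $R$ is a tree.

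The stabilizer of a patch fixes its color, so it is $\HH$--elliptic. A junction meets at least two colors, so it is an edge $uv$ of $X$. If $u$ or $v$ is thin, then $G_u\cap G_v$ is slender. If both are thick, the only colors at $uv$ are $\beta(u)$ and $\beta(v)$, by Lemma~\ref{stable}(2). These must differ, so $G_u\cap G_v$ is slender by \eqref{two}. In both cases the stabilizer of the junction contains $G_u\cap G_v$ with index at most two, and so is slender. Every edge of $R$ meets a junction. Hence $R$ has slender edge stabilizers, and its vertex stabilizers are $\HH$--elliptic or slender, as required. \qed

\end{document}
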